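\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\xh}{\hat{\boldsymbol{x}}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Y}{\boldsymbol{Y}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\PS}{P^{\mathrm S}}
\newcommand{\PB}{P^{\mathrm B}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\title{The Union Bound Is Tight Within 3~dB for Every Code, and the Loss of Bit-Wise Decoders for Coded Modulation Is Bounded}
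\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum likelihood (ML) block error probability of an arbitrary code over the Gaussian channel is compared with its union bound. It is shown that, whenever the maximal error probability is at most $10^{-4}$, the union bound evaluated at twice the signal-to-noise ratio (SNR) is a \emph{lower} bound. The distance spectrum thus determines the ML performance of any code to within $3.01$~dB, and this constant is optimal. As a consequence, above an SNR floor, the max-log bit-wise decoder loses at most $5$~dB for every code on Gray-labeled 16-ary quadrature amplitude modulation (QAM). For larger square QAM, the loss is bounded independently of the constellation size. Some 16-QAM codes lose $2.5$~dB at arbitrarily high SNR, whereas for scrambled linear codes the loss vanishes at high SNR, uniformly in the code and its length. The worst-case loss of hard decisions for binary codes is found to be exactly $6.02$~dB.
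\end{abstract}

\begin{IEEEkeywords}
Additive white Gaussian noise, bit-interleaved coded modulation, distance spectrum, Gray code, maximum likelihood decoding, union bound.
\end{IEEEkeywords}

\section{Introduction and Motivation}

Coded modulation (CM) can be decoded in two ways. Trellis-coded modulation~\cite{Ung} uses a symbol-wise maximum likelihood (ML) decoder. Bit-interleaved coded modulation~\cite{Zeh,CTB} reduces the channel output to one L-value per bit and passes these values to a binary decoder. The second approach dominates in practice, so one would like to know how much signal-to-noise ratio (SNR) it costs for a given code.

For random codes, the cost is measured by information rates~\cite{CTB,Mar}. Individual codes were studied by Ivanov, Alvarado, Br\"annstr\"om, and Agrell~\cite{Iva}. Using the zero-crossing approximation of the L-values, they found that, for Gray-labeled 16-ary quadrature amplitude modulation (QAM), the asymptotic loss in pairwise error probability (PEP) is at most $1.25$~dB, and that many linear codes have no asymptotic loss. In that analysis the code is fixed and the SNR tends to infinity. At the operating point of a long code, however, errors are caused by exponentially many competing codewords, and a comparison of PEPs does not by itself compare the two decoders.

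The missing ingredient is a converse to the union bound. Many upper bounds on the ML error probability are based on the distance spectrum~\cite{SS}, and lower bounds are given in~\cite{Swa,Seg,CM,BM}. To our knowledge, none of them is known to be within a fixed number of decibels of the truth for all codes. The closest results require algebraic structure. For lattices, Chung, Dadush, Liu, and Peikert~\cite{CDLP} proved that the union bound is tight within $6.02$~dB. For linear codes, an inequality of Samorodnitsky~\cite{Sam} bounds the weight enumerator in terms of the performance on the erasure channel~\cite{HSS,KH}.

In this paper, we prove such a converse for arbitrary signal sets, with the optimal constant. The main result (Theorem~\ref{th:main}) is that the ML error probability at SNR $\gamma$ lies between the union bounds at $2\gamma$ and at $\gamma$, provided that the maximal error probability is at most $10^{-4}$. It holds at every block length and rate, and it turns PEP bounds into guarantees for whole codes. We use it to bound the loss of the bit-wise decoder for every code and every square QAM (Theorem~\ref{th:any}), and we show that the code-level loss can be twice the figure of $1.25$~dB (Theorem~\ref{th:low}). For scrambled linear codes on 16-QAM, we prove that the loss vanishes at high SNR uniformly over all codes (Theorem~\ref{th:lin}). No approximation of the distribution of the L-values is used.

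\section{System Model}

\subsection{Coded Modulation Encoder}

A code is a finite set $\cX\subset\mathbb{R}^N$ with at least two words. The channel output is $\Y=\x+\Z$, where the entries of $\Z$ are independent zero-mean Gaussian variables with variance $1/\gamma$. We call $\gamma$ the SNR. The Gaussian tail function is $\Q(\cdot)$, $\G$ denotes a standard Gaussian vector, and entropies are in nats.

Nothing else is assumed in Sec.~\ref{sec:ub}. In Sec.~\ref{sec:loss}, the symbols belong to the pulse amplitude modulation (PAM) constellation $\cS=\{\pm1,\pm3,\dots,\pm(M-1)\}$ with $M=2^m$ and points $s_1<\dots<s_M$. It is labeled by the binary reflected Gray code (BRGC), and $b_j(x)$ is the $j$th bit of the label of $x$. An $M^2$-QAM symbol with the product labeling amounts to two PAM symbols. For 16-QAM with equiprobable symbols, $E_s/N_0=5\gamma$.

\subsection{Symbol-Wise Decoder}

The symbol-wise decoder (S-DEC) is the ML decoder, which selects the codeword nearest to $\Y$. Its block error probability given $\x$ is $\PS(\x;\gamma)$, and $\PS_{\max}(\gamma)$ is the maximum over $\x\in\cX$. The union bound is
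\begin{equation}
\PS(\x;\gamma)\le U(\x;\gamma)\triangleq\sum_{\xh\ne\x}\Q\Big(\frac{\sqrt\gamma\,\|\x-\xh\|}{2}\Big).
\end{equation}
Each term of the sum is a lower bound on $\PS(\x;\gamma)$. Hence, if $\PS(\x;1)\le\Q(t)$, every other codeword is at distance at least $2t$ from $\x$.

\subsection{Bit-Wise Decoder}

Let $D_0(y)=\min_{s\in\cS}(y-s)^2$, and let $D_j(y,u)$ be the same minimum over the points with $b_j(s)=u$. The max-log L-values are $L_j=\frac\gamma2[D_j(y,0)-D_j(y,1)]$. The bit-wise decoder (B-DEC) maximizes the sum of $(2b_j-1)L_j$ over all bits of a codeword. Equivalently, it minimizes $\sum_kD(Y[k],x[k])$, where
\begin{equation}\label{eq:D}
D(y,x)=D_0(y)+\sum_{j=1}^m\big[D_j(y,b_j(x))-D_0(y)\big].
\end{equation}
Ties are broken uniformly at random, and the block error probability is $\PB(\x;\gamma)$. Permuting or inverting bit positions does not change \eqref{eq:D}, so all Gray labelings of 4-PAM are covered.

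As in~\cite{Iva}, we work with the symbol metric difference (SMD) $\Lambda=D(Y,\hat x)-D(Y,x)$, where $Y=x+Z$. For $\lambda>0$, let
\begin{equation}
\beta_\lambda(x,\hat x;\gamma)=\E\,e^{-\lambda\gamma\Lambda/8},
\end{equation}
which equals $1$ if $\hat x=x$. The union and Chernoff bounds give
\begin{equation}\label{eq:cher}
\PB(\x;\gamma)\le\sum_{\xh\neq\x}\prod_{k=1}^N\beta_\lambda(x[k],\hat x[k];\gamma).
\end{equation}

\section{Union Bound vs. Symbol Decoder}\label{sec:ub}

We will bound the number of codewords at a given distance from $\x$ as follows. Since these codewords can be told apart, a random one among them conveys much information over the channel. This information yields a standard Gaussian vector that is strongly correlated with the chosen codeword. But a Gaussian vector rarely leaves the decision region of $\x$, which limits the correlation. By scaling, we take $\gamma=1$ in the lemmas of this section.

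\subsection{Gaussian Tools}

The isoperimetric inequality~\cite{Bor} states that if $\Pr\{\G\in V\}\ge1-\Q(t)$, then
\begin{equation}\label{eq:iso}
\Pr\{\dist(\G,V)\ge u\}\le\Q(t+u),\qquad u>0.
\end{equation}

Let $\X$ take finitely many values, and let $\Y_\tau=\tau\X+\boldsymbol W_\tau$, where $\boldsymbol W$ is an independent standard Brownian motion. Then $\Y_\tau/\tau$ is the channel output at SNR $\tau$. Let $\m_\tau$ be the conditional mean of $\X$ given the observations up to time $\tau$, and let $\mmse(\tau)=\E\|\X-\m_\tau\|^2$. By~\cite{GSV},
\begin{align}
I(\X;\Y_1)&=\frac12\int_0^1\mmse(\tau)\,d\tau,\label{eq:I}\\
H(\X|\Y_1)&=\frac12\int_1^\infty\mmse(\tau)\,d\tau.\label{eq:H}
\end{align}
The innovations process $\B_\tau=\Y_\tau-\int_0^\tau\m_{\tau'}\,d\tau'$ is a standard Brownian motion with respect to the observations~\cite[Ch.~7]{LS}.

Finally, for a bounded adapted drift $\boldsymbol v_\tau$ and a Lipschitz function $f$,
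\begin{equation}\label{eq:BD}
\E f\Big(\B_1+\!\int_0^1\!\boldsymbol v_\tau d\tau\Big)\le\ln\E e^{f(\G)}+\frac12\int_0^1\!\E\|\boldsymbol v_\tau\|^2d\tau.
\end{equation}
This follows from Girsanov's theorem and Jensen's inequality; see~\cite{Leh}.

\subsection{Entropy of the Competing Codewords}

Fano's inequality would bound $H(\X|\Y_1)$ by a multiple of the squared radius of the code. We need a bound that is linear in the radius.

\begin{lemma}\label{le:fano}
Let $\X$ have any distribution on a finite set $\cT$ contained in a ball of radius $r$. Suppose that the code $\cT$ has maximal ML error probability at most $\Q(t_0)$, where $t_0>0$. Then
\begin{equation}
H(\X|\Y_1)\le\eta r,\qquad\eta=\frac{8\,\Q(t_0)}{t_0}\Big(1+\frac1{t_0^2}\Big).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\hat\X_\tau$ be the word of $\cT$ nearest to $\Y_\tau/\tau$, where $\tau>1$. Condition on $\X=\x$, so that $\Y_\tau/\tau=\x+\G/\sqrt\tau$. Fix $\rho>0$ and put $\rho'=\max\{\rho,2t_0\}$. A word at distance at least $\rho$ from $\x$ is at distance at least $\rho'$.

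Let $V$ be the set of all $\g$ such that $\langle\xh-\x,\g\rangle\le\|\xh-\x\|^2/2$ for every $\xh\in\cT$ with $\|\xh-\x\|\ge\rho'$. By assumption, $\Pr\{\G\in V\}\ge1-\Q(t_0)$. If $\dist(\G,V)<(\sqrt\tau-1)\rho'/2$, then each such $\xh$ satisfies
\[
\langle\xh-\x,\G\rangle<\sqrt\tau\,\|\xh-\x\|^2/2,
\]
so it is not selected. Therefore, by \eqref{eq:iso},
\[
\Pr\{\|\hat\X_\tau-\X\|\ge\rho\}\le\Q\big(t_0+(\sqrt\tau-1)\rho'/2\big).
\]
We integrate over $\tau>1$, substitute $u=(\sqrt\tau-1)\rho'/2$, and use $\Q(t_0+u)\le\Q(t_0)e^{-t_0u}$. The integral is at most
\[
\frac4{\rho'}\int_0^\infty\Big(1+\frac{2u}{\rho'}\Big)\Q(t_0)e^{-t_0u}\,du\le\frac{\eta}{2\rho}.
\]
Since
\[
\mmse(\tau)\le\int_0^{2r}2\rho\Pr\{\|\hat\X_\tau-\X\|\ge\rho\}\,d\rho,
\]
the claim follows from \eqref{eq:H}.
\end{IEEEproof}

The next lemma is the key step. The use of an adapted drift to compare entropy with Gaussian width comes from Eldan~\cite{Eld}, and related links between width and estimation error appear in~\cite{PZ,Zad}. Here we add a second drift, which exploits the reliability of the transmitted word.

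\begin{lemma}\label{le:info}
Let $\boldsymbol0\in\cX$ and $\PS(\boldsymbol0;1)=\Q(t)$ with $t>0$. Let $\X$ have any distribution on the codewords with $0<r_1\le\|\xh\|\le r_2$, and let $R^2=\E\|\X\|^2$. Then
\begin{equation}\label{eq:info}
I(\X;\Y_1)-\frac{R^2}4\le-\frac{t^2r_1^2-r_2^2\ln2}{4t(r_2-t)}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Write $I=I(\X;\Y_1)$ and $\kappa=t/r_2\le1/2$. By orthogonality, $\E\langle\X,\m_\tau\rangle=\E\|\m_\tau\|^2=R^2-\mmse(\tau)$. Thus \eqref{eq:I} gives
\[
J\triangleq\int_0^1\E\|\m_\tau\|^2d\tau=R^2-2I,
\]
and $\E\langle\X,\B_1\rangle=R^2-J=2I$. The vector $\G'=\B_1+2\kappa\int_0^1\m_\tau d\tau$ therefore satisfies
\begin{equation}\label{eq:a}
\E\langle\X,\G'\rangle=2I+2\kappa J.
\end{equation}

Let $\psi(\g)$ be the distance from $\g$ to the decision region of $\boldsymbol0$. This region lies in the half-space $\langle\xh,\g\rangle\le\|\xh\|^2/2$ for every codeword $\xh$. Hence $\langle\xh,\g\rangle\le\|\xh\|^2/2+\|\xh\|\psi(\g)$ for all $\g$, and
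\begin{equation}\label{eq:b}
\E\langle\X,\G'\rangle\le R^2/2+r_2\,\E\psi(\G').
\end{equation}
By \eqref{eq:iso}, $\psi(\G)$ is stochastically dominated by $(G-t)^+$, where $G$ is a scalar standard Gaussian variable. Consequently,
\[
\E e^{2t\psi(\G)}\le\E e^{2t(G-t)^+}=2(1-\Q(t))\le2.
\]
Applying \eqref{eq:BD} with $f=2t\psi$ and $\boldsymbol v_\tau=2\kappa\m_\tau$, we get $2t\,\E\psi(\G')\le\ln2+2\kappa^2J$, that is,
\begin{equation}\label{eq:c}
r_2\,\E\psi(\G')\le\frac{\ln2}{2\kappa}+\kappa J.
\end{equation}
Combining \eqref{eq:a}--\eqref{eq:c} gives $2I+\kappa J\le R^2/2+(\ln2)/(2\kappa)$. With $J=R^2-2I$, this rearranges to
\[
I-\frac{R^2}4\le-\frac{\kappa^2R^2-\ln2}{4\kappa(1-\kappa)}.
\]
Since $R\ge r_1$, we obtain \eqref{eq:info}.
\end{IEEEproof}

\subsection{Tightness of the Union Bound}

\begin{theorem}\label{th:main}
Let $\cX\subset\mathbb R^N$ be any code with $\PS_{\max}(\gamma)\le10^{-4}$. Then, for every $\x\in\cX$,
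\begin{equation}\label{eq:main}
\sum_{\xh\ne\x}e^{-\gamma\|\x-\xh\|^2/4}\le\PS(\x;\gamma),
\end{equation}
and consequently
\begin{equation}\label{eq:sand}
U(\x;2\gamma)\le\PS(\x;\gamma)\le U(\x;\gamma).
\end{equation}
The factor $2$ in \eqref{eq:sand} cannot be replaced by a smaller constant, even for binary linear codes.
\end{theorem}

\begin{IEEEproof}
Scale and translate so that $\gamma=1$ and $\x=\boldsymbol0$. Define $t_0$ and $t$ by $\Q(t_0)=10^{-4}$ and $\Q(t)=\PS(\boldsymbol0;1)$, so that $t\ge t_0>3.719$. All other codewords have norm at least $2t$. For $j\ge0$, let $\alpha_j=2(1.1)^j$ and
\[
\cT_j=\{\xh\in\cX:\ \alpha_jt\le\|\xh\|<1.1\alpha_jt\}.
\]
Let $S_j$ be the part of the sum in \eqref{eq:main} that runs over $\cT_j$.

If $\cT_j$ is not empty, let $\X$ take the value $\xh\in\cT_j$ with probability $e^{-\|\xh\|^2/4}/S_j$. Then
\[
\ln S_j=H(\X)-\frac{R^2}4=I(\X;\Y_1)-\frac{R^2}4+H(\X|\Y_1).
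\]
Removing codewords cannot increase an ML error probability, so Lemma~\ref{le:fano} applies to $\cT_j$ with $\eta<2.4\cdot10^{-4}$. Together with Lemma~\ref{le:info}, it gives
\[
\ln S_j\le-F(\alpha_j)(t^2-1.21\ln2)+1.1\eta\alpha_jt,
\]
where $F(\alpha)=\alpha^2/(4(1.1\alpha-1))$. Since $\alpha\le4.4F(\alpha)$,
\[
\ln S_j\le-F(\alpha_j)\theta(t),\qquad\theta(t)=t^2-0.84-0.002t.
\]

The function $F$ is convex and increasing on $[2,\infty)$, so $F(\alpha_j)$ is convex in $j$. From $F(2)=5/6$ and $F(2.2)-F(2)>0.0187$, we get $F(\alpha_j)\ge5/6+0.0187j$. As $\theta(t)>12.98$,
\begin{equation}\label{eq:geo}
\sum_{j\ge0}S_j\le\frac{e^{-5\theta(t)/6}}{1-e^{-0.0187\theta(t)}}\le4.65\,e^{-5\theta(t)/6}.
\end{equation}
At $t=t_0$, the right-hand side is less than $9.4\cdot10^{-5}<\Q(t_0)$. Its ratio to $\Q(t)$ decreases for $t\ge t_0$, because $-\Q'(t)/\Q(t)\le t+1/t<5\theta'(t)/6$. This proves \eqref{eq:main}, and \eqref{eq:sand} follows from $\Q(u)\le e^{-u^2/2}$.

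For the last statement, take $n$ orthogonal signals of energy $E$, for instance a linear Hadamard code with antipodal modulation. It is classical~\cite[Ch.~8]{Gal} that, for fixed $\epsilon>0$,
\begin{equation}\label{eq:orth}
\gamma E/2=(1+\epsilon)\ln n\quad\Longrightarrow\quad\PS_{\max}(\gamma)\to0
\end{equation}
as $n\to\infty$. On the other hand,
\[
U(\x;c\gamma)=(n-1)\,\Q\big(\sqrt{c\gamma E/2}\big)=n^{1-c(1+\epsilon)/2+o(1)},
\]
which diverges if $c<2$ and $\epsilon$ is small enough.
\end{IEEEproof}

\begin{remark}\label{re:exp}
A condition on all codewords is needed, since a cluster of nearly identical words inflates $U$ without affecting the other codewords. If only the average error probability $\bar P$ is small, Markov's inequality shows that the condition holds after deleting at most a fraction $10^4\bar P$ of the codewords.
\end{remark}

\begin{remark}
The value $10^{-4}$ is not optimized. If $\PS_{\max}(\gamma)\le10^{-3}$, the same proof with $t_0>3.09$ and $\theta(t)=t^2-0.84-0.015t$ gives \eqref{eq:main} with $5\PS(\x;\gamma)$ on the right. Then \eqref{eq:sand} still holds, since $\Q(r/\sqrt2)\le e^{-r^2/4}/10$ for $r\ge2t_0$.
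\end{remark}

\section{Loss for Codes}\label{sec:loss}

We now ask which SNR $\gamma'$ the B-DEC needs in order to match the error probability that the S-DEC achieves at $\gamma$ with the same code. The loss is $10\log_{10}(\gamma'/\gamma)$~dB.

\subsection{Bounds on the SMDs}

\begin{table}[t]
\centering
\caption{Affine pieces $(\mu,c)$ of the SMD for 4-PAM and their exponents $g_\lambda=\lambda\mu-\lambda^2c^2/4$.}
\label{tab}
\footnotesize
\setlength{\tabcolsep}{2.5pt}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(x,\hat x)$&$\Lambda/4$&$(\mu,c)$&$g_2$&$g_{2.4}$\\\hline
$(s_1,s_2)$&$-C$&$(1,1)$&$1$&$0.96$\\\hline
$(s_2,s_1)$&$C$&$(1,1),(3,-1)$&$1,5$&$0.96,5.76$\\\hline
$(s_2,s_3)$&$-A$&$(1,1),(4,2)$&$1,4$&$0.96,3.84$\\\hline
$(s_1,s_4)$&$-A$&$(3,1),(8,2)$&$5,12$&$5.76,13.44$\\\hline
$(s_1,s_3)$&$-A-C$&$(4,2)$&$4$&$3.84$\\\hline
$(s_3,s_1)$&$A+C$&$(2,0),(4,2),(7,3)$&$4,4,5$&$4.8,3.84,3.84$\\\hline
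\end{tabular}
\end{table}

\begin{lemma}\label{le:4pam}
For 4-PAM, $\beta_\lambda(x,\hat x;\gamma)\le\sum e^{-\gamma g_\lambda/2}$, where the sum runs over the pieces listed in Table~\ref{tab} for $(x,\hat x)$ or for $(-x,-\hat x)$.
\end{lemma}

\begin{IEEEproof}
Let $A(y)=y$ for $|y|\le2$ and $A(y)=2y-2\,\mathrm{sgn}(y)$ otherwise, and let $C(y)=2-|y|$. By \eqref{eq:D}, the bit that separates the negative from the positive points contributes $\pm4A$ to $\Lambda$. The bit that separates the inner from the outer points contributes $\pm4C$. This gives the second column of the table.

On the four intervals cut out by $-2$, $0$, and $2$, the function $A+C$ equals $3y+4$, $2y+2$, $2$, and $y$. Hence
\[
\min\{3y+4,\,2y+2,\,2\}\le A+C\le2y+2.
\]
Moreover, $A\le\max\{y,2y-2\}$ and $C=\min\{2+y,2-y\}$. Substituting $y=x+z\,\mathrm{sgn}(\hat x-x)$, we find in each row that $\Lambda/4\ge\min(\mu-cz)$ over the listed pieces. The claim follows from $\E e^{-\lambda\gamma(\mu-cZ)/2}=e^{-\gamma g_\lambda/2}$. The other six pairs follow by symmetry.
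\end{IEEEproof}

For larger constellations, we show that the bit-wise metric is equivalent to the squared Euclidean distance, uniformly in $M$.

\begin{lemma}\label{le:metric}
For $M$-PAM with the BRGC, every $x\in\cS$, and every real $y$,
\begin{equation}\label{eq:equiv}
\tfrac1{13}(y-x)^2\le D(y,x)\le\tfrac52(y-x)^2.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Shift the constellation to $\{1,3,\dots,2M-1\}$. Each bit has a \emph{scale} $w\in\{2,4,8,\dots,M\}$ and changes exactly at the odd multiples of $w$. A $w$-block is an interval between consecutive multiples of $2w$. Two points lie in the same $w$-block if and only if their labels agree at all scales larger than $w$. Reflecting a point about the center of its $w$-block flips the bit of scale $w$ and no other bit.

Let $x_0$ be a point nearest to $y$, let $\ell=|y-x|$, and let $\mathcal W$ be the set of scales at which the labels of $x_0$ and $x$ differ. If $\mathcal W$ is empty, then $D=\ell^2$. Otherwise, let $v=\max\mathcal W$.

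Suppose first that $1\le y\le2M-1$. Let $p_w$ be the center of the $w$-block containing $x_0$, and let $t_w=|y-p_w|\le w$. The nearest point whose bit of scale $w$ differs from that of $x_0$ is at distance $t_w+1$ from $y$. Thus
\[
D=D_0+\sum_{w\in\mathcal W}\big[(t_w+1)^2-D_0\big],\qquad0\le D_0\le1,
\]
and $t_w+1\le\ell$ for all $w\in\mathcal W$. If $\mathcal W=\{v\}$, then $x=2p_v-x_0$, so $\ell\le2t_v+1$ and $\ell^2/4\le D\le\ell^2$.

If $|\mathcal W|\ge2$, let $w$ be the second largest scale in $\mathcal W$. The point $2p_v-x$ lies in the $w$-block of $x_0$, so $|p_v-x|\le|p_v-p_w|+w$. As $p_v$ and $p_w$ are distinct multiples of $w$, we have $w\le|p_v-p_w|\le t_v+t_w$. Therefore $\ell\le3t_v+2t_w$, and
\[
\ell^2\le13(t_v^2+t_w^2)\le13D.
\]
For the upper bound, an odd multiple of $v$ and an odd multiple of $w$ lie between $y$ and $x$, so $\ell\ge w+1$. Hence
\[
D\le\ell^2+\sum_{u=2,4,8,\dots,w}(u+1)^2\le\ell^2+\tfrac32(w+1)^2\le\tfrac52\ell^2.
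\]
The middle inequality is checked directly for $w=2,4$. It follows by induction for larger $w$, since $3(w+1)^2\le(2w+1)^2$ for $w\ge4$.

By symmetry, it remains to treat $y<1$. Put $\phi(u)=u^2+2u(1-y)$. Then $D=D_0+\sum_{w\in\mathcal W}\phi(w)$ and $\ell^2=D_0+\phi(x-1)$, where $v\le x-1<2v$. Since $\phi(2v)\le4\phi(v)$ and $\phi(w)\le(w/v)\phi(v)$ for $w\le v$, we obtain $\ell^2/4\le D\le2\ell^2$.
\end{IEEEproof}

\subsection{Any Code}

\begin{theorem}\label{th:any}
Let $\cX\subset\cS^N$ be any code with $\PS_{\max}(\gamma)\le10^{-4}$. Then
\[
\PB(\x;\gamma')\le\PS(\x;\gamma)\quad\text{for every }\x\in\cX
\]
in each of the following cases:
\begin{enumerate}
\item $M=4$ and $\gamma'\ge\max\{\sqrt{10}\,\gamma,\ 1.5\}$;
\item $M$ is any power of two and $\gamma'\ge22.5\gamma+19$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:cher} and \eqref{eq:main}, it suffices to find one $\lambda$ such that, for all $x\ne\hat x$,
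\begin{equation}\label{eq:goal}
\beta_\lambda(x,\hat x;\gamma')\le e^{-\gamma(x-\hat x)^2/4}.
\end{equation}

In case 1, take $\lambda=2.4$ and note that $\gamma\le0.3165\gamma'$. By Lemma~\ref{le:4pam}, the ratio of the left-hand side of \eqref{eq:goal} to the right-hand side is at most
\begin{align*}
&e^{-0.1635\gamma'}+e^{-1.6035\gamma'}&&\text{if }|x-\hat x|=2,\\
&e^{-1.134\gamma'}+2e^{-0.654\gamma'}&&\text{if }|x-\hat x|=4,\\
&e^{-0.0315\gamma'}+e^{-3.8715\gamma'}&&\text{if }|x-\hat x|=6.
\end{align*}
These expressions decrease in $\gamma'$. At $\gamma'=1.5$, they are less than $0.88$, $0.94$, and $0.96$, respectively.

In case 2, take $\lambda=4/3$ and let $r=\hat x-x$. Lemma~\ref{le:metric} gives $\Lambda\ge(Z-r)^2/13-5Z^2/2$, so
\begin{align*}
\beta_{4/3}(x,\hat x;\gamma')&\le\sqrt{\frac{\gamma'}{2\pi}}\int e^{-\frac{\gamma'}2\left(\frac{z^2}6+\frac{(z-r)^2}{39}\right)}dz\\
&=\sqrt{26/5}\;e^{-\gamma'r^2/90}.
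\end{align*}
Since $|r|\ge2$, the prefactor is at most $e^{0.21r^2}$. As $\gamma'/90-0.21\ge\gamma/4$, \eqref{eq:goal} follows.
\end{IEEEproof}

For 16-QAM, the loss is thus at most $5$~dB whenever the S-DEC operates at $E_s/N_0=5\gamma\ge3.8$~dB. For general $M$, the bound approaches $13.5$~dB as $\gamma$ grows. We have not optimized this constant; its significance is that it depends on neither the code nor the constellation.

The next theorem shows that the SNR floor cannot be removed, and that the loss of a whole code is not limited to $1.25$~dB.

\begin{theorem}\label{th:low}
For 4-PAM, there are sequences of codes with $\PS_{\max}(\gamma)\to0$ and with the following properties.
\begin{enumerate}
\item For any fixed $\gamma>0$ and fixed $\gamma'<1/(2\pi)$, $\PB(\x;\gamma')\to1$ for one of the codewords.
\item For any fixed $c<16/9$ ($2.50$~dB), $\gamma\to\infty$ and $\PB(\x;c\gamma)\to1$ for every codeword.
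\end{enumerate}
\end{theorem}

\begin{IEEEproof}
For the first statement, use the two words $[s_2,\dots,s_2]$ and $[s_1,\dots,s_1]$, and let $N\to\infty$. When the first word is sent, $\Lambda/4=2-|Y|$. Its mean is negative, because $\E|Y|\ge\E|Z|=\sqrt{2/(\pi\gamma')}>2$. The law of large numbers gives the claim.

For the second statement, use the $n$ words of length $n$ that have $s_3$ in one position and $s_1$ elsewhere. Up to a translation, they are orthogonal with energy $16$. By \eqref{eq:orth}, the S-DEC is reliable at $8\gamma=(1+\epsilon)\ln n$.

The B-DEC selects the position that maximizes $A(Y[k])+C(Y[k])$. This function is nondecreasing, and it is constant on $[0,2]$. With probability tending to one, the output at the correct position lies in $[0,2]$, and then every position with $Y[k]\ge0$ is at least as good. The number of incorrect positions with $Y[k]\ge0$ is binomial with mean
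\[
(n-1)\,\Q(3\sqrt{c\gamma})=n^{1-9c(1+\epsilon)/16+o(1)}.
\]
This mean diverges for small $\epsilon$, so the error probability tends to one.
\end{IEEEproof}

\subsection{Linear Codes}

The second code in Theorem~\ref{th:low} is not linear. We now show that, for scrambled linear codes, no loss remains at high SNR, even if the code changes with the SNR.

Let $\cC\subset(\mathbb F_2^2)^N$ be a binary linear code. A uniformly random scrambling sequence, known at both ends, is added to the codeword before the 4-PAM mapping. The block error probabilities averaged over the codeword and the scrambler are denoted by $\bar P^{\mathrm S}$ and $\bar P^{\mathrm B}$.

The following lemma is in the spirit of~\cite{Sam,HSS}, but it involves the block error probability rather than the conditional entropy. It is proved by induction on the coordinates, as in~\cite{Tal}.

\begin{lemma}\label{le:er}
Let $\cC\subset(\mathbb F_2^m)^N$ be linear. Let $H_1,\dots,H_N$ be independent subgroups of $\mathbb F_2^m$, each equal to $\{0,e\}$ with probability $p_e$ for $e\neq0$, and equal to $\{0\}$ otherwise. Let $\Pi(\cC)$ be the probability that $H_1\times\dots\times H_N$ contains no nonzero codeword. Then
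\[
W(\cC)\triangleq\sum_{\cc\in\cC}\ \prod_{k:\,c[k]\ne0}\frac{p_{c[k]}}2\le\frac1{\Pi(\cC)}.
\]
\end{lemma}

\begin{IEEEproof}
The claim is trivial for $N=0$. For $N\geq1$ and $e\in\mathbb F_2^m$, let $\cC_e$ consist of the codewords that end in $e$, with the last symbol deleted. Define $W(\cC_e)$ by the same formula as $W(\cC)$. The set $\cC_0$ is a linear code, and $\cC_e$ is empty or a coset of it.

The quantity $W(\cC_e)$ is the expected number of words of $\cC_e$ in a random product subgroup, drawn as above with probabilities $p_e/2$. A subgroup contains either no word of a coset of $\cC_0$ or as many as it contains of $\cC_0$. Hence $u_e\triangleq W(\cC_e)/W(\cC_0)\le1$. With $\xi=\sum_{e\ne0}p_eu_e/2$, we have $W(\cC)=(1+\xi)W(\cC_0)$.

We now condition on $H_N$. If $H_N=\{0\}$, the probability of the event defining $\Pi(\cC)$ is at most $1/W(\cC_0)$ by induction. If $H_N=\{0,e\}$, this probability is zero when $[0,\dots,0,e]\in\cC$. Otherwise, $\cC_0$ and $\cC_e$ are disjoint, and induction applied to the linear code $\cC_0\cup\cC_e$ bounds it by $1/((1+u_e)W(\cC_0))$. Therefore
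\[
\Pi(\cC)\,W(\cC_0)\le1-\sum_{e\ne0}\frac{p_eu_e}{1+u_e}\le1-\xi,
\]
and $\Pi(\cC)W(\cC)\le1-\xi^2\le1$.
\end{IEEEproof}

\begin{theorem}\label{th:lin}
For 4-PAM with any Gray labeling and any scrambled linear code with $\bar P^{\mathrm S}(\gamma)\le1/4$, we have $\bar P^{\mathrm B}(\gamma')\le\bar P^{\mathrm S}(\gamma)$ whenever
\begin{equation}\label{eq:lin}
\gamma'\ge\gamma+2\ln(1+\sqrt\gamma)+10.
\end{equation}
In particular, the loss is $O(\gamma^{-1}\ln\gamma)$~dB as $\gamma\to\infty$, uniformly over all codes and lengths.
\end{theorem}

\begin{IEEEproof}
For a nonzero label difference $e$, let $2\delta_e$ be the smallest distance between two points whose labels differ by $e$. Thus $\delta_{01}=\delta_{10}=1$ and $\delta_{11}=2$. For each $e$, at least two of the four points attain this distance. Because of the scrambler, the transmitted symbols are independent and uniform, whichever codeword is sent.

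We first bound $\bar P^{\mathrm S}$ from below. Let $f_x$ be the output density given $x$. Consider an enhanced channel which, on input $x$, outputs $(y,\{x,\hat x\})$ with density $\min\{f_x(y),f_{\hat x}(y)\}/3$ for each $\hat x\ne x$. With the remaining density, it outputs $(y,\{x\})$. Discarding the set recovers the original channel.

The sets define independent subgroups $H_k$ as in Lemma~\ref{le:er}. Since $\int\min\{f_x,f_{\hat x}\}=2\Q(|x-\hat x|\sqrt\gamma/2)$, we have
\[
p_e\ge\Q(\delta_e\sqrt\gamma)/3.
\]
All codewords that differ from the transmitted one by an element of $H_1\times\dots\times H_N$ have the same likelihood. Hence $\bar P^{\mathrm S}(\gamma)\ge(1-\Pi(\cC))/2$, and in particular $\Pi(\cC)\ge1/2$. Lemma~\ref{le:er} then gives $W(\cC)-1\le4\bar P^{\mathrm S}(\gamma)$. Every nonzero codeword contributes at least one factor, so
\begin{equation}\label{eq:lb}
\sum_{\cc\ne\boldsymbol0}\ \prod_{k:\,c[k]\ne0}\frac{\Q(\delta_{c[k]}\sqrt\gamma)}{24}\le\bar P^{\mathrm S}(\gamma).
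\end{equation}

For the B-DEC, we average \eqref{eq:cher} with $\lambda=2$ over the scrambler. In Table~\ref{tab}, every piece for a pair with label difference $e$ has $g_2\ge\delta_e^2$. For each $e$, the average number of pieces is at most two. Thus
\begin{equation}\label{eq:ubl}
\bar P^{\mathrm B}(\gamma')\le\sum_{\cc\ne\boldsymbol0}\ \prod_{k:\,c[k]\ne0}2e^{-\delta_{c[k]}^2\gamma'/2}.
\end{equation}
Finally, $\Q(u)\ge e^{-u^2/2}/(\sqrt{2\pi}(1+u))$ for $u\ge0$, and $\ln(48\sqrt{2\pi})<5$. Under \eqref{eq:lin}, each factor in \eqref{eq:ubl} is therefore at most the corresponding factor in \eqref{eq:lb}.
\end{IEEEproof}

\section{Extensions}

\subsection{Hard Decisions}

The simplest bit-wise decoder keeps only the signs of the channel outputs and minimizes the Hamming distance. For this decoder, Theorem~\ref{th:main} gives the exact worst-case loss.

\begin{corollary}
Let $\cX\subset\{\pm1\}^N$ be any code with $\PS_{\max}(\gamma)\le10^{-4}$. For every $\x$, the error probability of hard-decision decoding at SNR $4\gamma$ is at most $\PS(\x;\gamma)$. The factor $4$ ($6.02$~dB) cannot be reduced.
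\end{corollary}

\begin{IEEEproof}
Let $p=\Q(\sqrt{\gamma'})$. Comparing the Gaussian measures of a square and its inscribed disk gives $(1-2p)^2\ge1-e^{-\gamma'/2}$. The PEP at Hamming distance $w$ is therefore at most $(4p(1-p))^{w/2}\le e^{-w\gamma'/4}$. For $\gamma'=4\gamma$, this is the corresponding term in \eqref{eq:main}.

For the converse, use the $n$ words of length $n$ with a single $+1$. By \eqref{eq:orth}, the S-DEC is reliable at $2\gamma=(1+\epsilon)\ln n$. At SNR $c\gamma$, the number of incorrect positions with a positive output is binomial with mean $n^{1-c(1+\epsilon)/4+o(1)}$. If $c<4$ and $\epsilon$ is small, this mean diverges. All these positions tie with or beat the correct one, so the error probability tends to one.
\end{IEEEproof}

\subsection{Lattices and Other Channels}

Applying Theorem~\ref{th:main} to increasing finite subsets shows that \eqref{eq:main} also holds for lattices. For error probabilities up to $10^{-4}$, this improves the factor $2$ in the Voronoi cell characterization of the smoothing parameter in~\cite{CDLP} to $\sqrt2$.

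Theorem~\ref{th:main} applies to any fixed linear Gaussian channel known at the receiver, such as a given fading realization, by taking $\cX$ to be the set of noiseless outputs.

The theorem also implies that good Gaussian codes are robust. Suppose that the noise, possibly with dependent entries, satisfies $\E e^{\langle\boldsymbol v,\Z\rangle}\le e^{\|\boldsymbol v\|^2/(4\gamma)}$ for all $\boldsymbol v$. By the Chernoff bound, each PEP of the S-DEC is at most the corresponding term in \eqref{eq:main}. Under the assumption of Theorem~\ref{th:main}, the error probability in this noise is thus at most $\PS(\x;\gamma)$.

\section{Conclusions}

The union bound was shown to locate the ML performance of every sufficiently reliable code over the Gaussian channel to within $3.01$~dB, and no smaller constant is possible. A pairwise analysis of a suboptimal decoder therefore yields a guarantee on its block error probability at finite SNR. For the bit-wise decoder with Gray-labeled square QAM, the loss above an SNR floor is bounded independently of the code and the constellation size. For scrambled linear codes on 16-QAM, it vanishes uniformly at high SNR.

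The exact worst-case loss of the max-log decoder over all codes was not determined. For 16-QAM at high SNR, it lies between $2.5$ and $5$~dB. Finding its value, and extending Theorem~\ref{th:main} to error probabilities averaged over fading, remain open.

\end{document}
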